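\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{re}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}
\title{\bf On the sharp regularity threshold of the fifth order Kadomtsev-Petviashvili I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We determine the exact range of $s$ for which the fifth order KP-I equation $\partial_tu+\alpha\partial_x^3u+\partial_x^5u+\partial_x^{-1}\partial_y^2u+uu_x=0$, $\alpha\in\R$, is locally well-posed in $H^{s,0}(\R^2)$. Well-posedness holds for $s\ge-\frac54$, the endpoint included, and norm inflation occurs for every $s<-\frac54$. Thus the threshold lies strictly above the scaling index $-2$. We also prove global well-posedness for large real data when $s>-\frac89$; the previous range was $s>-\frac47$. The proofs rest on a Loomis-Whitney type estimate, a decomposition into slabs in the transverse variable, and bounds for each frequency on a long time interval adapted to it.

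\section{Introduction}

This paper is concerned with the initial value problem (IVP) for the fifth order Kadomtsev-Petviashvili I (KP-I) equation
\begin{equation}\label{KP}
\begin{cases}\partial_tu+\alpha\partial_x^3u+\partial_x^5u+\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\\ u(0,x,y)=u_0(x,y),\qquad (x,y)\in\R^2,\end{cases}
\end{equation}
where $\alpha\in\R$ and $u_0$ is real valued. It describes long waves that travel in the $x$ direction and are weakly modulated in $y$.

Let us first recall the structure of the equation. We write $\zeta=(\xi,\mu)$ for the frequency and $v=\mu/\xi$. The dispersive function is
$$\omega(\zeta)=\varphi(\xi)+\frac{\mu^2}{\xi},\qquad\varphi(\xi)=\xi^5-\alpha\xi^3,\qquad\nabla\omega=(\varphi'(\xi)-v^2,\,2v),$$
and the linear group is $S(t)=e^{-it\omega(D)}$. On $\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$ we put
\begin{equation}\label{pq}
p=\frac{v_2-v_3}{\xi_1}=\frac{v_3-v_1}{\xi_2}=\frac{v_1-v_2}{\xi_3},\qquad q=\frac{\xi_1^2+\xi_2^2+\xi_3^2}2 .
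\end{equation}
The resonance function is then
\begin{equation}\label{res}
\Omega=\omega(\zeta_1)+\omega(\zeta_2)+\omega(\zeta_3)=\xi_1\xi_2\xi_3(5q-3\alpha-p^2).
\end{equation}
In contrast with the KP-II case, it vanishes on a hypersurface at arbitrarily high frequencies. The Galilean shear $\mu\mapsto\mu+a\xi$ preserves Lebesgue measure, $p$ and $\Omega$. It also preserves the norm of the non-isotropic Sobolev space
$$H^{s,0}=\big\{f:\ \|\la\xi\ra^s\hat f\|_{L^2}<\infty\big\},\qquad\la\xi\ra=1+|\xi| .$$
If $u$ solves the equation, then
\begin{equation}\label{scale}
u^\lambda(t,x,y)=\lambda^{-4}u(\lambda^{-5}t,\lambda^{-1}x,\lambda^{-3}y)
\end{equation}
solves it with $\alpha\lambda^{-2}$ in place of $\alpha$. The critical index for this scaling is $s=-2$.

Saut and Tzvetkov \cite{ST} solved (\ref{KP}) globally in the energy space and asked for well-posedness in $L^2$. Chen, Li and Miao \cite{CLM} proved local well-posedness for $0<s\le1$ in the space $E_s\subset L^2$ with norm $\|(1+\xi^2+|v|)^s\hat f\|_{L^2}$. Li and Xiao \cite{LX} then reached $L^2$, globally in time. The following results below $L^2$ concern $\alpha=0$. Guo, Huo and Fang \cite{GHF} obtained local well-posedness for $s\ge-\frac34$. Yan, Li, Huang and Duan \cite{YLHD} obtained global well-posedness for $s>-\frac6{23}$. Li, Yan and Zhang \cite{LYZ} improved these ranges to $s>-\frac98$ and $s>-\frac47$; the latter is the best global result we know of. Most recently, Kinoshita, Sanwal and Schippa \cite{KSS} stated local well-posedness with analytic flow map in the whole subcritical range for a family of KP-I equations. For (\ref{KP}) with $\alpha=0$ this would mean $s>-2$; see Remark \ref{rKSS}.

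To state our results we need a resolution space. The letters $M,N,L$ denote numbers in $2^{\mathbb Z}$. The operator $P_N$ is the Fourier projection to $N\le|\xi|<2N$, and $u_N=P_Nu$.

\begin{definition}
For a function $u(t,x,y)$ let $\tilde u(t)=S(-t)u(t)$ and
$$\|u\|_Y=\|u\|_{L^\infty_tL^2_{x,y}}+\sup_{h>0}h^{-1/2}\|\tilde u(\cdot+h)-\tilde u\|_{L^2(\R^3)},\qquad\|u\|_{Y(I)}=\|1_Iu\|_Y .$$
Given a weight $m(N)>0$, let $\|f\|_{H^m}^2=\sum_Nm(N)^2\|f_N\|_{L^2}^2$. For a compact interval $I$, let $Y^m(I)$ be the space of $u\in C(I;H^m)$ such that
$$\|u\|_{Y^m(I)}^2=\sum_Nm(N)^2\|u_N\|_{Y(I)}^2<\infty .$$
When $m(N)=\la N\ra^s$ we write $Y^s(I)$.
\end{definition}

By a solution we mean a solution of the integral equation
\begin{equation}\label{duh}
u=S(t)u_0+B(u,u),\qquad B(u,w)=-\frac12\int_0^tS(t-t')\partial_x(uw)(t')\,dt' .
\end{equation}
For rough functions, $P_MB(u,w)$ is the sum of the series $\sum P_MB(u_{N_1},w_{N_2})$, which will be shown to converge absolutely in $Y(I)$. For functions in $C(I;L^2)$ this agrees with the usual meaning.

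\begin{theorem}\label{local}
Let $\alpha\in\R$, $s\ge-\frac54$ and $R>0$. There is $T=T(\alpha,s,R)>0$ such that, for every $u_0\in H^{s,0}$ with $\|u_0\|_{H^{-5/4,0}}<R$, the IVP (\ref{KP}) has a unique solution on $I=[-T,T]$ with $u-S(t)u_0\in Y^{-3/4}(I)$. This solution belongs to $Y^s(I)\subset C(I;H^{s,0})$, and the map $u_0\mapsto u$ is real analytic from this subset of $H^{s,0}$ to $Y^s(I)$.
\end{theorem}

The range of $s$ cannot be enlarged, even if one only asks for continuous dependence.

\begin{theorem}\label{ill}
Let $\alpha\in\R$. There are real Schwartz functions $u_{0,n}$ and times $t_n\downarrow0$ such that the corresponding solutions $u_n$ satisfy
$$\|u_{0,n}\|_{H^{s,0}}\to0\ \text{ for every }s<-\tfrac54,\qquad\|P_1u_n(t_n)\|_{L^2}\to\infty .$$
In particular $\|u_n(t_n)\|_{H^{s',0}}\to\infty$ for every $s'\in\R$.
\end{theorem}

\begin{theorem}\label{global}
Let $\alpha\in\R$ and $s>-\frac89$. For every real valued $u_0\in H^{s,0}$, the solution of Theorem \ref{local} extends to $u\in C(\R;H^{s,0})$.
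\end{theorem}

\begin{re}\label{rKSS}
Theorem \ref{ill} is incompatible with the range $s>-2$ stated in the introduction of \cite{KSS}. That statement cannot hold for the fifth order equation when $-2<s<-\frac54$. This already follows from Lemma \ref{second}, an elementary computation independent of the rest of the paper, which shows that the second Picard iterate is unbounded for $s<-\frac54$. The cause is a resonant interaction of two high frequencies that produces a low one. For $\alpha=0$ and $s>-\frac54$, local well-posedness is contained in the statement of \cite{KSS}, which we do not use. The index $-\frac54$ is familiar from the local theory of the fifth order KP-II equation \cite{ILM,Had}.
\end{re}

\begin{re}
Theorems \ref{local} and \ref{ill} settle the local problem in the scale $H^{s,0}$. The global problem is not settled. We expect Theorem \ref{global} to hold for all $s\ge-\frac54$, but we have not proved it for $-\frac54\le s\le-\frac89$.
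\end{re}

The basic tool is a trilinear estimate with constant $M^{-1/2}N^{-5/2}$ for $x$-frequencies $N,N,M$. At $s=-\frac54$, summing it over the modulations costs a factor $\log N$. We remove this loss by cutting the plane into slabs in $y$, which the two high frequency waves share and the low frequency wave crosses quickly. For Theorem \ref{global} we use the $I$-method \cite{CKSTT}. Rather than adding up the increments of the modified mass over unit time intervals, we show that frequency $N$ behaves linearly for a time almost $N^3$. With a cutoff at frequency $\Lambda$, this controls the modified mass for a time almost $\Lambda^4$, whereas the index $-\frac47$ corresponds to $\Lambda^2$. Long time estimates that depend on the frequency were used in another setting by Dodson \cite{Dod}.

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. The symbol $C_0$ denotes a large absolute dyadic constant. In Sections 2 and 3 we assume $|\alpha|\le1$, which can be arranged by (\ref{scale}), and all constants are uniform in $\alpha$.

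Section 2 collects the linear estimates. Section 3 contains the bilinear estimates, and Section 4 the proofs of the three theorems.

\section{The Linear Estimates}

Let $\cL=\partial_t+i\omega(D)$, and let $Q_L$ be the space-time Fourier projection to $L\le|\tau+\omega|<2L$. The space $Y$ is an elementary substitute for the space $V^2$ used in \cite{HHK}. Since $\omega$ is odd, $Y$ is invariant under complex conjugation.

\begin{prop}\label{lin}
Let $I$ be a bounded interval.

(i) $\|u\|_{Y(I)}\lesssim\|u\|_{L^\infty(I;L^2)}+\sup_hh^{-1/2}\|\tilde u(\cdot+h)-\tilde u\|_{L^2}\le\|u\|_Y$. In particular $\|S(t)f\|_{Y(I)}\lesssim\|f\|_{L^2}$.

(ii) If $I$ is the union of non-overlapping intervals $I_j$, then $\|u\|_{Y(I)}^2\lesssim\sum_j\|u\|_{Y(I_j)}^2$.

(iii) If $F\in L^1(I;L^2)$ and $t_0\in I$, then
$$\Big\|\int_{t_0}^tS(t-t')F(t')dt'\Big\|_{Y(I)}\lesssim\sup_{\|g\|_{Y(I)}\le1}\Big|\int_{I\times\R^2}Fg\Big| .$$

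(iv) For $u\in L^2(\R^3)$ we have $\|Q_Lu\|_{L^2}\lesssim L^{-1/2}\|u\|_Y$ and
$$\|u\|_X:=\sum_LL^{1/2}\|Q_Lu\|_{L^2}\lesssim\|u\|_{L^2}^{1/2}\|\cL u\|_{L^2}^{1/2}.$$
\end{prop}

\begin{proof}
Part (i) holds because $1_I(\cdot+h)-1_I$ is supported on a set of measure at most $2h$. Part (ii) holds because, for almost every $t$, at most two of the functions $1_{I_j}\tilde u$ are nonzero at $t$ or at $t+h$.

For (iii), extend $F$ by zero and put $G(t)=\int_{t_0}^t\tilde F$. The norm $\|G(t)\|_{L^2}$ is obtained by testing $F$ with $\tilde g=1_{[t_0,t]}f$, where $\|f\|_{L^2}=1$. The quantity $h^{-1/2}\|G(\cdot+h)-G\|_{L^2}$ is obtained by testing with $\tilde g(t)=h^{-1/2}\int_{t-h}^tb$, where $\|b\|_{L^2(\R^3)}=1$. This function satisfies $\|\tilde g\|_{L^\infty L^2}\le1$ and
$$\|\tilde g(\cdot+k)-\tilde g\|_{L^2}\le2h^{-1/2}\min(h,k)\le2k^{1/2}.$$
Now apply (i) to $g$ and to $S(t)G$.

The first bound in (iv) follows from Plancherel's theorem with $h=1/L$. The second follows by summing $L^{1/2}\min(\|u\|_{L^2},L^{-1}\|\cL u\|_{L^2})$.
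\end{proof}

The next estimates are standard; compare \cite{BS,CLM}.

\begin{prop}
If $N\ge1$ and $\hat u$ is supported in $|\tau+\omega|\le2L$, then
\begin{equation}\label{str}
\|S(t)f_N\|_{L^4(\R^3)}\lesssim N^{-1/4}\|f\|_{L^2},\qquad\|u_N\|_{L^4(\R^3)}\lesssim N^{-1/4}L^{1/2}\|u\|_{L^2}.
\end{equation}
If $\hat f$ is supported in $|v|\ge V$, then
\begin{equation}\label{smooth}
\sup_y\|S(t)f\|_{L^2_{t,x}}\lesssim V^{-1/2}\|f\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
In the kernel of $S(t)P_N$, the integral in $\mu$ gives a factor of size $(|\xi|/|t|)^{1/2}$ and a phase linear in $\xi$. Since $|\varphi''|\sim N^3$, van der Corput's lemma bounds the kernel by $C(N|t|)^{-1}$. The $TT^*$ argument gives the first bound in (\ref{str}). The second follows by writing $u$ as a superposition of modulated free waves and using the Cauchy-Schwarz inequality. For (\ref{smooth}), use Plancherel's theorem in $(t,x)$ after the substitution $\mu\mapsto\mu^2/\xi$ on each half-line; its derivative is $2v$.
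\end{proof}

\section{The Bilinear Estimates}

We call a weight $m$ \emph{admissible} if $m(N)\sim1$ for $N\le1$, $m(2N)\sim m(N)$, and, for some $\sigma<\frac54$,
$$m(M)\lesssim(\la N\ra/\la M\ra)^\sigma m(N)\qquad(M\le N).$$
For instance, $\la N\ra^s$ is admissible when $s>-\frac54$. We abbreviate $\|u\|_*=\|u\|_{Y^{-5/4}(I)}$. Note that $\|u\|_*\lesssim\|u\|_{Y^m(I)}$ for admissible $m$.

\begin{theorem}\label{bil}
Let $0\in I\subset[-1,1]$ and let $m$ be admissible. With all norms taken on $I$,
\begin{align}
\|B(u,w)\|_{Y^m}&\lesssim\|u\|_{Y^m}\|w\|_*+\|u\|_*\|w\|_{Y^m},\label{b1}\\
\|B(u,w)\|_{Y^{-3/4}}+\sup_{M\le1}M^{-1/2}\|P_MB(u,w)\|_{Y(I)}&\lesssim\|u\|_*\|w\|_{Y^{-3/4}},\label{b2}\\
\|B(S(t)f,S(t)g)\|_{Y^{-3/4}}&\lesssim\|f\|_{H^{-5/4,0}}\|g\|_{H^{-5/4,0}}.\label{b3}
\end{align}
\end{theorem}

\begin{re}
Trilinear estimates for the resonant KP-I interaction go back to Ionescu, Kenig and Tataru \cite{IKT}. For higher dispersion they appear in \cite{LYZ,SS,KSS}. Lemma \ref{LW} is an estimate of this kind, a case of the nonlinear Loomis-Whitney inequality \cite{BCW,BHT}. We prove it by the Cauchy-Schwarz argument of Koch and Steinerberger \cite{KS}. The new ingredient of this section is Proposition \ref{end}, which gives (\ref{b3}).
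\end{re}

Consider points of $\Gamma$ with $N_i\le|\xi_i|<2N_i$, where
$$N=N_1\ge N_2\ge N_3=M,\qquad\text{and put}\qquad\kappa=M^{-1/2}N^{-5/2}.$$
Necessarily $N_2\ge N/4$, and the indices $1$ and $2$ play symmetric roles in the proofs below. By (\ref{res}),
\begin{equation}\label{psize}
|p|\sim N\qquad\text{if }N\ge C_0\text{ and }|\Omega|\le MN^4/4 .
\end{equation}

\begin{lemma}\label{meas}
Fix $\zeta_1$ and an interval $J$, and let $E$ be the set of $\zeta_3$ for which $\Omega\in J$. Then $|E|\lesssim M^{3/2}|J|^{1/2}$. If $N\ge C_0$ and $M\le N/C_0$, then also $|E|\lesssim MN^{-2}|J|$.
\end{lemma}

\begin{proof}
After a shear we may assume $\mu_1=0$. Then
$$\Omega=\sum\varphi(\xi_i)-\mu_3^2\,\frac{\xi_1}{\xi_2\xi_3},$$
and the coefficient of $\mu_3^2$ has size $1/M$. Integrating first in $\mu_3$ gives the first bound.

For the second, note that $|\partial_{\mu_3}\Omega|\sim|v_3|$. Hence the part of $E$ where $|\mu_3|\ge MN^2$ has measure $\lesssim M|J|N^{-2}$. Moreover $|v_2|\le|v_3|$, so
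$$\partial_{\xi_3}\Omega=\varphi'(\xi_3)-\varphi'(\xi_2)-v_3^2+v_2^2\le-cN^4 .$$
Hence the part where $|\mu_3|\le MN^2$ has measure $\lesssim MN^2|J|N^{-4}$.
\end{proof}

For nonnegative $f_i\in L^2(\R^2)$ supported in $N_i\le|\xi|<2N_i$, set
$$\Theta(J)=\int_\Gamma1_J(\Omega)f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3).$$

\begin{lemma}\label{LW}
If $N\ge C_0$ and $J\subset[-MN^4/4,MN^4/4]$ is an interval, then $\Theta(J)\lesssim\kappa|J|\prod\|f_i\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $\delta$ be a small absolute constant. By subdividing $J$ we may assume $|J|\le\delta M^2N^3$. We may also assume that $f_1$ is supported where $\xi$ lies in an interval of length $\delta M$. Indeed, the parts of $f_2$ that interact with these pieces of $f_1$ have bounded overlap. Finally we fix the sign of $p$. Let $\mathcal E\subset\Gamma$ be the resulting domain of integration, and put
$$G(\zeta_3)=\int1_{\mathcal E}f_1(\zeta_1)f_2(\zeta_2)\,d\zeta_1 .$$
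It suffices to show that $\|G\|_{L^2}\lesssim\kappa|J|\|f_1\|_{L^2}\|f_2\|_{L^2}$.

The square $\|G\|_{L^2}^2$ is an integral over pairs of points $(\zeta_1,\zeta_2,\zeta_3)$ and $(\zeta_1',\zeta_2',\zeta_3)$ of $\mathcal E$. Use
$$2f_1(\zeta_1)f_2(\zeta_2)f_1(\zeta_1')f_2(\zeta_2')\le f_1(\zeta_1)^2f_2(\zeta_2')^2+f_1(\zeta_1')^2f_2(\zeta_2)^2$$
and the symmetry between the two points. This gives
$$\|G\|_{L^2}^2\le\|f_1\|_{L^2}^2\|f_2\|_{L^2}^2\sup_{\zeta_1,\zeta_2'}|Z|,$$
where $Z$ is the set of $\zeta_3$ for which both points lie in $\mathcal E$. With $\zeta_1,\zeta_2'$ fixed, the map $\zeta_3\mapsto(\Omega,\Omega')$ sends $Z$ into $J\times J$. Up to sign, its Jacobian is $D(\zeta_1',\zeta_2,\zeta_3)$, where
$$D(\zeta_1,\zeta_2,\zeta_3)=\det\big(\nabla\omega(\zeta_1)-\nabla\omega(\zeta_3),\,\nabla\omega(\zeta_2)-\nabla\omega(\zeta_3)\big).$$

This determinant is invariant under shears, so we compute it with $v_3=0$. Then $v_1=-p\xi_2$ and $v_2=p\xi_1$. On $\Gamma$ we find
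$$D(\zeta_1,\zeta_2,\zeta_3)=2p\Big(\sum\xi_i\varphi'(\xi_i)+p^2\xi_1\xi_2\xi_3\Big)=2p\,\xi_1\xi_2\xi_3\,(25q-9\alpha+p^2),$$
which has size $MN^5$ by (\ref{psize}). Next, $p^2=5q-3\alpha-\Omega/(\xi_1\xi_2\xi_3)$, and the two points satisfy $|\xi_i-\xi_i'|\le\delta M$ and $|\Omega-\Omega'|\le\delta M^2N^3$. Hence $|p^2-p'^2|\lesssim\delta MN$. As $p$ and $p'$ have the same sign, $|p-p'|\lesssim\delta M$, and so $|v_1-v_1'|\lesssim\delta MN$. Replacing $\zeta_1$ by $\zeta_1'$ therefore changes the first column of $D$ by $(O(\delta MN^3),O(\delta MN))$. The second column is $(O(N^4),O(N^2))$. For small $\delta$ we conclude that $|D(\zeta_1',\zeta_2,\zeta_3)|\sim MN^5$ on $Z$.

The map is rational of bounded degree. By B\'ezout's theorem, each value has a bounded number of nondegenerate preimages. The area formula now gives $|Z|\lesssim|J|^2/(MN^5)=\kappa^2|J|^2$.
\end{proof}

For space-time functions with $u_i=P_{N_i}u_i$, let $\cT(u_1,u_2,u_3)$ be the integral of $|\hat u_1\hat u_2\hat u_3|$ over $\Gamma\times\{\tau_1+\tau_2+\tau_3=0\}$. It controls $\int u_1u_2u_3$, also when a bounded symbol is inserted.

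\begin{prop}\label{tri}
If $N\ge C_0$, then
\begin{equation}\label{triX}
\cT(u_1,u_2,u_3)\lesssim\kappa\prod\|u_i\|_X .
\end{equation}
Let $\varepsilon>0$ and $T\ge1$, and let the $u_i$ be supported in a time interval of length at most $2T$. If $N\ge C_0$ or $T=1$, then
\begin{equation}\label{triY}
\cT(u_1,u_2,u_3)\lesssim_\varepsilon(\la N\ra T)^\varepsilon\min\big(M^{-1/2}\la N\ra^{-5/2},\,(MT)^{1/2}\la N\ra^{-1}\big)\prod\|u_i\|_Y .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\hat u_i\ge0$ is supported in $|\tau+\omega|\le2L_i$, and put $\Pi=\prod L_i^{1/2}\|u_i\|_{L^2}$. We claim that
\begin{align}
\cT&\lesssim M^{3/4}L_1^{-1/2}\max(L_2,L_3)^{-1/4}\,\Pi,\label{d1}\\
\cT&\lesssim M^{1/2}N^{-1}L_1^{-1/2}\,\Pi&&(N\ge C_0),\label{d2}\\
\cT&\lesssim\kappa\,\Pi&&(N\ge C_0).\label{d3}
\end{align}
By the Cauchy-Schwarz inequality,
$$\|P_{N_1}(u_2u_3)\|_{L^2}\lesssim\big(\min(L_2,L_3)\sup|E|\big)^{1/2}\|u_2\|_{L^2}\|u_3\|_{L^2},$$
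with $E$ as in Lemma \ref{meas} and $|J|\sim\max(L_2,L_3)$. This gives (\ref{d1}), and it gives (\ref{d2}) when $M\le N/C_0$. For $M>N/C_0$, (\ref{d2}) follows from (\ref{str}).

We turn to (\ref{d3}). If $L_1$ or $L_2$ is at least $MN^4/100$, then (\ref{d2}) or its symmetric version gives $\cT\lesssim N^{-3}\Pi\le\kappa\Pi$. If $L_3\ge MN^4/100$, then (\ref{str}) applied to $u_1,u_2$ gives $\cT\lesssim N^{-1/2}L_3^{-1/2}\Pi\lesssim\kappa\Pi$. In the remaining case put $F_i(\zeta,\theta)=\hat u_i(\zeta,\theta-\omega(\zeta))$. Then $\cT$ is the integral over $\Gamma$ of $F_1(\zeta_1,\cdot)*F_2(\zeta_2,\cdot)*F_3(\zeta_3,\cdot)$, evaluated at $\Omega$. This convolution is continuous. Fatou's lemma and Lemma \ref{LW} therefore give
$$\cT\le\liminf_{e\to0}\frac1{2e}\int_{\R^3}\int_\Gamma1_{|\Omega-\theta_1-\theta_2-\theta_3|\le e}\prod F_i(\zeta_i,\theta_i)\lesssim\kappa\prod\int\|F_i(\cdot,\theta)\|_{L^2}d\theta\lesssim\kappa\Pi .$$

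Summing (\ref{d3}) proves (\ref{triX}). For (\ref{triY}), decompose $u_i=\sum Q_Lu_i$ and merge the terms with $L\le1/T$ into one. Then $L_i\gtrsim1/T$. Each piece has $L_i^{1/2}$ times its $L^2$ norm bounded by $C\|u_i\|_Y$, by Proposition \ref{lin}(iv) and the bound $\|u_i\|_{L^2}\lesssim T^{1/2}\|u_i\|_Y$. The coefficient in (\ref{d1}) is $\lesssim M^{3/4}T^{1/2}L_{\max}^{-1/4}$. This suffices if $N<C_0$ and $T=1$.

If $N\ge C_0$, let $K$ be the minimum in (\ref{triY}). By (\ref{d2}) and (\ref{d3}), each term is $\lesssim K\prod\|u_i\|_Y$. By (\ref{d1}), it is also $\lesssim KN^4T^{1/2}L_{\max}^{-1/4}\prod\|u_i\|_Y$. Take the geometric mean with weight $\varepsilon/4$ on the second bound (we may assume $\varepsilon<1$), and sum over the $L_i$.
\end{proof}

If another frequency is frozen in Lemma \ref{meas}, the same computation gives $|E|\lesssim_{M,N}|J|^{1/2}$. The proof of (\ref{d1}) then shows that every dyadic piece $P_{N'}(u_{N''}w_{N'''})$ of a product of two functions in $Y(I)$ lies in $L^2(I\times\R^2)$. So Proposition \ref{lin}(iii) applies to these pieces, and their Duhamel integrals are continuous in time.

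For two free waves the factor $N^\varepsilon$ in (\ref{triY}) can be removed.

\begin{prop}\label{end}
Let $N\ge C_0$, $M\le N/C_0$, and $z_i=S(t)f_i$ with $f_i=P_{N_i}f_i$ for $i=1,2$. Then
$$\Big\|\int_0^tS(t-t')P_M(z_1z_2)(t')\,dt'\Big\|_{Y([-1,1])}\lesssim(1+|\log M|)\,\kappa\,\|f_1\|_{L^2}\|f_2\|_{L^2}.$$
\end{prop}

\begin{proof}
Normalize $\|f_1\|_{L^2}=\|f_2\|_{L^2}=1$. Put $F=P_M(z_1z_2)$, which lies in $L^2(\R^3)$ by (\ref{str}), and $G(t)=\int_0^t\tilde F$. If $\chi\in C_0^\infty(\R)$ and $\chi(0)=1$, then $\|\chi(et)z_i\|_X\lesssim1$ uniformly in $e>0$. Using (\ref{triX}) and letting $e\to0$, we get $\|Q_LF\|_{L^2}\lesssim\kappa L^{1/2}$. Hence
$$h^{-1}\|G(\cdot+h)-G\|_{L^2}^2\lesssim h^{-1}\sum_L\min(h^2,L^{-2})\,\kappa^2L\lesssim\kappa^2 .$$
By Proposition \ref{lin}(i), it remains to bound $\|G(t)\|_{L^2}$ for $|t|\le1$. We treat $t>0$; the other case is the same. By duality we must bound $\int_0^t\Phi$, where
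$$\Phi(t)=\int_{\R^2}z_1z_2z_3\,dxdy=c\int_\Gamma e^{-it\Omega}\hat f_1\hat f_2\hat f_3,$$
$z_3=S(t)f_3$, $f_3=P_Mf_3$ and $\|f_3\|_{L^2}=1$.

\medskip\noindent{\bf Step 1: bounds without cancellation.}
Form $\Theta$ with the functions $|\hat f_i|$, and let $L_0=M^2N^3\le MN^4/4$. Lemma \ref{meas} and the Cauchy-Schwarz inequality give $\Theta([-L,L])\lesssim(LM)^{1/2}N^{-1}=\kappa(LL_0)^{1/2}$. Together with Lemma \ref{LW}, this yields $\Theta([-L,L])\lesssim\kappa\min(L,(LL_0)^{1/2})$. Dyadic summation gives, for every $L>0$,
\begin{equation}\label{abs}
\int_\Gamma\frac{|\hat f_1\hat f_2\hat f_3|}{L+|\Omega|}\lesssim\kappa\Big(1+\log_+\frac{L_0}L\Big),\qquad\int_\Gamma\frac{|\hat f_1\hat f_2\hat f_3|}{\la\Omega\ra^2}\lesssim\kappa .
\end{equation}
Taking $L=1$, we get $|\int_0^t\Phi|\lesssim\kappa\log N$. This proves the proposition unless
$$N^{-1/4}\le M\le N^{1/4},$$
which we assume from now on.

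\medskip\noindent{\bf Step 2: decomposition into slabs.}
Let $N^{-3}\le T\le1$ and $T'=TN^{-1/2}$. Let $k(t)$ be smooth and supported in an interval of length $\lesssim T$, with $|k|\lesssim1$, $|k'|\lesssim1/T'$ and $\|k'\|_{L^1}\lesssim1$. We claim that
\begin{equation}\label{slab}
\Big|\int k\Phi\,dt\Big|\lesssim\kappa .
\end{equation}

Put $V=N^{3/2}$. Where $|\Omega|\le MN^4/4$, (\ref{pq}) and (\ref{psize}) give $|v_1-v_2|\le V$ and $|v_1-v_3|\sim N^2$. For $a\in V\mathbb Z$, define $f_1^a,f_2^a,f_3^a$ by restricting the Fourier transforms to
$$a\le v<a+V,\qquad|v-a|\le2V,\qquad C^{-1}N^2\le|v-a|\le CN^2,$$
respectively, with $C$ a large constant. Let $z_i^a$ be the corresponding free waves, and form $\Phi^a$ from them. Then $\Phi-\sum_a\Phi^a$ is an integral over a subset of $\{|\Omega|>L_0\}$. Since $|\hat k(\Omega)|\lesssim1/|\Omega|$, its contribution is $O(\kappa)$ by (\ref{abs}). By the Cauchy-Schwarz inequality in $a$, it suffices to prove
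$$\Big|\int k\Phi^a\Big|\lesssim\kappa\|f_1^a\|_{L^2}\|f_2^a\|_{L^2}.$$
After a shear we may take $a=0$.

Let $W=VT=N^2T'$. Choose $\psi\in C_0^\infty(\R)$ such that the functions $\psi_l(y)=\psi(y/W-l)$, $l\in\mathbb Z$, satisfy $\sum_l\psi_l^3=1$. Let $\chi(t)$ be a cutoff at scale $T$ that equals $1$ on the support of $k$. Then
$$\int k\Phi^0=\sum_l\int_{\R^3}u_{1,l}u_{2,l}u_{3,l},\qquad u_{i,l}=\chi\psi_lz_i^0\ \ (i=1,2),\qquad u_{3,l}=k\psi_lz_3^0 .$$
These functions keep their localization in $\xi$. We have
$$[\cL,\psi_l]=2\psi_l'\,\partial_x^{-1}\partial_y+\psi_l''\,\partial_x^{-1},$$
and the symbol of $\partial_x^{-1}\partial_y$ is $v$. For $i=1,2$ it follows that $\sum_l\|u_{i,l}\|_{L^2}^2\lesssim T\|f_i^0\|_{L^2}^2$ and
$$\sum_l\|\cL u_{i,l}\|_{L^2}^2\lesssim T\Big(\frac1T+\frac VW+\frac1{NW^2}\Big)^2\|f_i^0\|_{L^2}^2\lesssim\frac1T\|f_i^0\|_{L^2}^2 .$$
Here we used $T\ge N^{-4}$. Thus $\sum_l\|u_{i,l}\|_X^2\lesssim\|f_i^0\|_{L^2}^2$ by Proposition \ref{lin}(iv).

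For the third factor, apply (\ref{smooth}) to $f_3^0$, $\partial_x^{-1}\partial_yf_3^0$ and $\partial_x^{-1}f_3^0$, and integrate in $y$ over the support of $\psi_l$. Since $W/N^2=T'$, we obtain
$$\|u_{3,l}\|_{L^2}\lesssim T'^{1/2},\qquad\|\cL u_{3,l}\|_{L^2}\lesssim T'^{1/2}\Big(\frac1{T'}+\frac{N^2}W+\frac1{MW^2}\Big)\lesssim T'^{-1/2}.$$
Here we used $T'\ge N^{-7/2}\ge(MN^4)^{-1}$. Thus $\|u_{3,l}\|_X\lesssim1$ uniformly in $l$. Now (\ref{triX}) and the Cauchy-Schwarz inequality in $l$ prove (\ref{slab}).

\medskip\noindent{\bf Step 3: summation over seven scales.}
Let $k_j$ be the convolution of $1_{[0,t]}$ with a standard mollifier at scale $N^{-j/2}$, for $0\le j\le7$. For $j\le6$, the function $k_{j+1}-k_j$ is the difference of two functions as in Step 2 with $T=N^{-j/2}$, one supported near $0$ and one near $t$. So it contributes $O(\kappa)$. Moreover $|\hat k_0(\Omega)|\lesssim\la\Omega\ra^{-2}$, and the Fourier transform of $1_{[0,t]}-k_7$ is $\lesssim(N^{7/2}+|\Omega|)^{-1}$. Since $L_0\le N^{7/2}$, these two terms contribute $O(\kappa)$ by (\ref{abs}).
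\end{proof}

\begin{proof}[Proof of Theorem \ref{bil}]
Put $a_N=\|u_N\|_{Y(I)}$ and $b_N=\|w_N\|_{Y(I)}$, and let $M$ now denote the output frequency. We estimate each $P_MB(u_{N'},w_{N''})$ by Proposition \ref{lin}(iii) and (\ref{triY}) with $T=1$ and small $\varepsilon$. The derivative contributes a factor $M$.

\medskip\noindent{\bf High-Low interaction:} $\max(N',N'')<C_0M$.

The larger input frequency is then comparable to $M$. Calling the smaller one $M'$, we have
$$\la M\ra^\varepsilon M\sum_{M'\lesssim M}\min\big(M'^{-1/2}\la M\ra^{-5/2},M'^{1/2}\la M\ra^{-1}\big)\la M'\ra^{5/4}\lesssim\min(M^{3/2},M^{-3/4+\varepsilon}).$$
So these terms contribute at most a constant times
\begin{equation}\label{HL}
\min(M^{3/2},M^{-3/4+\varepsilon})\sum_{N\sim M}\big(a_N\|w\|_*+b_N\|u\|_*\big).
\end{equation}
This is acceptable in (\ref{b1})--(\ref{b3}), because it gains more than half a derivative.

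\medskip\noindent{\bf High-High interaction:} $\max(N',N'')\ge C_0M$.

Now $N'\sim N''$, and these terms contribute at most a constant times
\begin{equation}\label{HH}
\sum_{N'\sim N''\gtrsim M}\la N'\ra^\varepsilon\min\big(M^{1/2}\la N'\ra^{-5/2},M^{3/2}\la N'\ra^{-1}\big)a_{N'}b_{N''}.
\end{equation}
If $\varepsilon<\frac54-\sigma$, then $m(M)$ times (\ref{HH}) is $\lesssim M^{1/2}\la M\ra^{-5/4+\varepsilon}\|u\|_{Y^m}\|w\|_*$. This is square summable in $M$, which proves (\ref{b1}). Also, (\ref{HH}) is $\lesssim M^{1/2}\|u\|_*\|w\|_{Y^{-3/4}}$, and $M^{1/2}\la M\ra^{-3/4}$ is square summable. This proves (\ref{b2}).

For two free waves, use Proposition \ref{end} when $\max(N',N'')\ge C_0$, and (\ref{HH}) otherwise. The contribution is then $\lesssim M^{1/2}(1+|\log M|)\|f\|_{H^{-5/4,0}}\|g\|_{H^{-5/4,0}}$, which proves (\ref{b3}).
\end{proof}

\section{Proof of the Main Theorems}

\subsection{Local well-posedness}

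\begin{prop}\label{small}
Let $|\alpha|\le1$, $I=[-1,1]$ and $z=S(t)u_0$. If $\|u_0\|_{H^{-5/4,0}}\le\delta_0$ with $\delta_0$ small, then (\ref{duh}) has a solution $u=z+r$ with
$$\|r\|_{Y^{-3/4}(I)}\lesssim\|u_0\|_{H^{-5/4,0}}^2 .$$
If $m$ is admissible and $\delta_0$ is small in terms of the admissibility constants, then also $\|u\|_{Y^m(I)}\lesssim\|u_0\|_{H^m}$. The solution depends analytically on $u_0$ in the respective spaces.
\end{prop}

\begin{proof}
By (\ref{b2}) and (\ref{b3}), the map $r\mapsto B(z,z)+B(2z+r,r)$ is a contraction on the ball of radius $C\|u_0\|_{H^{-5/4,0}}^2$ in $Y^{-3/4}(I)$. Hence the iterates $u^0=z$, $u^{n+1}=z+B(u^n,u^n)$ satisfy $\|u^n\|_*\lesssim\delta_0$ and converge geometrically in $Y^{-5/4}(I)$. By (\ref{b1}) and induction, $\|u^n\|_{Y^m}\lesssim\|u_0\|_{H^m}$ and
$$\|u^{n+1}-u^n\|_{Y^m}\le C\delta_0\|u^n-u^{n-1}\|_{Y^m}+C\|u_0\|_{H^m}\|u^n-u^{n-1}\|_* .$$
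So the iterates also converge in $Y^m(I)$. They are continuous polynomials in $u_0$, and the convergence is locally uniform for complex valued data as well. Analyticity follows. Real data give real iterates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
For dyadic $\lambda\ge1$, the scaling (\ref{scale}) satisfies $\|P_Nu^\lambda\|_{Y(\lambda^5I)}=\lambda^{-2}\|P_{\lambda N}u\|_{Y(I)}$, where each norm is taken with its own value of $\alpha$. Thus it preserves the spaces $Y^s$. For $s\le0$ it multiplies the $Y^s$ and $H^{s,0}$ norms by at most $C\lambda^{-2-s}$. Choose $\lambda$ with $\lambda^2\ge|\alpha|$ and $C\lambda^{-3/4}R\le\delta_0$. Proposition \ref{small} then gives existence and analyticity with $T=\lambda^{-5}$.

The class $u-S(t)u_0\in Y^{-3/4}$ does not depend on the choice of initial time. Suppose that two solutions in this class agree at some time, which we may take to be $0$. After rescaling with a large $\lambda$, the datum is small in $H^{-5/4,0}$ and both remainders are small in $Y^{-3/4}$. By (\ref{b2}), the solutions agree near that time. The set where they agree is therefore open and closed, which proves uniqueness.
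\end{proof}

\subsection{Norm inflation}

We follow the scheme of Bejenaru and Tao \cite{BT}: a lower bound for the second iterate is combined with the estimates at the endpoint.

\begin{lemma}\label{second}
Let $|\alpha|\le1$ and $M\le1$. For all $N$ sufficiently large in terms of $M$, there is a real Schwartz function $f$, with $\hat f$ supported in $|\xi|\sim N$ and $\|f\|_{L^2}\sim N^{5/4}$, such that
$$\|P_MB(S(\cdot)f,S(\cdot)f)(t)\|_{L^2}\gtrsim tM^{1/2}\qquad(0<t\le1).$$
The implicit constants do not depend on $M$ and $N$.
\end{lemma}

\begin{proof}
Put $h=3M/2$ and
$$\nu=N(N+h)\big(5(N^2+Nh+h^2)-3\alpha\big)^{1/2},$$
$$\zeta_+=(N+h,\nu),\qquad\zeta_-=(N,\nu),\qquad\zeta_0=(h,0).$$
Then $\zeta_+-\zeta_-=\zeta_0$, and
$$\omega(\zeta_+)-\omega(\zeta_-)-\omega(\zeta_0)=Nh(N+h)\big(5(N^2+Nh+h^2)-3\alpha\big)-\frac{\nu^2h}{N(N+h)}=0 .$$
A direct expansion gives
$$\nabla\omega(\zeta_\pm)=\big(\pm15hN^3+O(N^2),\ 2\sqrt5N^2+O(N)\big).$$
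Let
$$\mathcal R=\Big\{|\xi|\le\frac1{100hN^3},\ |\mu|\le\frac1{100N^2}\Big\},\qquad|\mathcal R|\sim M^{-1}N^{-5}.$$
Take an even function $\chi\in C_0^\infty(\mathcal R)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac12\mathcal R$. Define
$$\hat f(\zeta)=N^{5/4}|\mathcal R|^{-1/2}\big(\chi(\zeta-\zeta_+)+\chi(\zeta+\zeta_+)+\chi(\zeta-\zeta_-)+\chi(\zeta+\zeta_-)\big).$$

For $\zeta\in\zeta_0+\frac14\mathcal R$, only the pairs of frequencies $\zeta_++\rho_1$ and $-\zeta_-+\rho_2$, with $\rho_1,\rho_2\in\mathcal R$, contribute to the Fourier transform of $B$ at $\zeta$. Near $\zeta_\pm$ the second derivatives of $\omega$ are $O(N^3)$, and $\mathcal R$ has diameter $O(N^{-2})$. So, as $N\to\infty$ with $M$ fixed,
$$\omega(\zeta_++\rho_1)+\omega(-\zeta_-+\rho_2)-\omega(\zeta_0+\rho_1+\rho_2)=\nabla\omega(\zeta_+)\cdot\rho_1+\nabla\omega(\zeta_-)\cdot\rho_2+o(1).$$
For large $N$ this is at most $\frac12$ in absolute value. Hence there is no cancellation in the Duhamel integral for $t\le1$, and on $\zeta_0+\frac14\mathcal R$
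$$|\hat B(t,\zeta)|\gtrsim tM\,(\hat f*\hat f)(\zeta)\gtrsim tMN^{5/2}.$$
Finally, $MN^{5/2}|\mathcal R|^{1/2}\sim M^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ill}]
Let $\lambda=2^n$ with $\lambda^2\ge|\alpha|$. Apply Lemma \ref{second} with the coefficient $\alpha\lambda^{-2}$, with $M=1/\lambda$, and with some large $N\ge e^\lambda$. Then $\|f\|_{H^{-5/4,0}}\sim1$. For a small absolute constant $\eta>0$, let $u=z+r$ be the solution of Proposition \ref{small} with datum $\eta f$. Since $P_Mz=0$, we have
$$P_Mu=P_MB(z,z)+P_MB(2z+r,r).$$
By Lemma \ref{second} and (\ref{b2}),
$$\|P_Mu(1)\|_{L^2}\ge(c\eta^2-C\eta^3)M^{1/2}\gtrsim\lambda^{-1/2}.$$
The function $u_n(t,x,y)=\lambda^4u(\lambda^5t,\lambda x,\lambda^3y)$ solves (\ref{KP}). With $t_n=\lambda^{-5}$,
$$\|P_1u_n(t_n)\|_{L^2}\gtrsim\lambda^{3/2},\qquad\|u_n(0)\|_{H^{s,0}}\lesssim\lambda^{2+s}N^{s+5/4}.$$
Since $N\ge e^\lambda$, the last expression tends to $0$ for every $s<-\frac54$.
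\end{proof}

\subsection{Global well-posedness}

Fix $\sigma,\gamma\in(0,1)$ and put $\varepsilon=\min(\gamma,1-\sigma)/32$. For $\Lambda\ge4C_0$ define
$$m(\xi)=\min\big(1,(\Lambda/|\xi|)^\sigma\big),\qquad T_*=\Lambda^{4-\gamma},\qquad T_N=\begin{cases}N^{3-\gamma},&N\ge1,\\ N^{-1},&N\le1.\end{cases}$$
The weight $m$ is admissible, uniformly in $\Lambda$. Constants below may depend on $\sigma$ and $\gamma$, but not on $\Lambda$. In the next two propositions $|\alpha|\le1$, $\delta$ is a sufficiently small constant, and $u\in Y^m([0,t_*])$ is a real solution as in Theorem \ref{local}, with $t_*\le T_*$.

\begin{prop}\label{long}
Suppose $\|m(D)u(t)\|_{L^2}\le2\delta$ on $[0,t_*]$. Then, for every $N$ and every interval $I\subset[0,t_*]$,
\begin{equation}\label{longY}
m(N)\|u_N\|_{Y(I)}\lesssim\delta\,(1+|I|/T_N)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{lin}(ii), it suffices to treat $|I|\le T_N$. By Proposition \ref{small} and uniqueness,
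\begin{equation}\label{unit}
\|u\|_{Y^m(I')}\lesssim\delta\qquad\text{whenever }|I'|\le1 .
\end{equation}

\noindent{\bf Low frequencies.} Let $M\le1$ and $|I|\le1/M$. Cut $I$ into intervals of length at most $1$; their number is $\lesssim\min(M^{-1},\Lambda^4)$. We apply Proposition \ref{lin}(iii) on $I$ and split the integral on its right side accordingly. Each subinterval contributes at most a constant times the sum of (\ref{HL}) and (\ref{HH}). In (\ref{HH}), use the second term of the minimum for $N'\le\Lambda$ and the first for $N'>\Lambda$. By (\ref{unit}), the contribution is
$$\lesssim\Big(M^{3/2}+M^{1/2}\sup_{N'\ge\Lambda}N'^{\,\varepsilon-5/2}(N'/\Lambda)^{2\sigma}\Big)\delta^2\lesssim(M^{3/2}+M^{1/2}\Lambda^{-2})\delta^2\lesssim(M+\Lambda^{-4})\delta^2 .$$
Adding the contributions gives $\|u_M\|_{Y(I)}\lesssim\delta$.

\medskip\noindent{\bf High frequencies.} Let $A(t)$ be the supremum of $m(N)\|u_N\|_{Y(I)}$ over $N\ge1$ and $I\subset[0,t]$ with $|I|\le T_N$. It is finite by (\ref{unit}). On subintervals of $[0,t]$, (\ref{longY}) holds for all frequencies with $A(t)+\delta$ in place of $\delta$. We claim that
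\begin{equation}\label{boot}
A(t)\le C(\delta+A(t)^2).
\end{equation}
The frequencies $1\le N<C_0$ are covered by (\ref{unit}). Let $N\ge C_0$, $T=T_N$ and $|I|\le T$. We use Duhamel's formula from the left endpoint of $I$, together with Proposition \ref{lin}(iii) and (\ref{triY}). Note that $(NT)^\varepsilon\le N^{4\varepsilon}$ and $m(M)^{-1}\le\la M\ra^\sigma$. We obtain
$$m(N)\|u_N\|_{Y(I)}\lesssim\delta+(\Sigma_1+\Sigma_2+\Sigma_3)(A(t)+\delta)^2 .$$
Here $\Sigma_1$ and $\Sigma_2$ come from the high-low interactions with low frequency $M\ge1$ and $M<1$, and $\Sigma_3$ comes from the high-high interactions:
\begin{align*}
\Sigma_1&=N^{4\varepsilon}\sum_{1\le M\lesssim N}M^{-1/2}N^{-3/2}M^\sigma(N/M)^{(3-\gamma)/2}\lesssim N^{4\varepsilon-\gamma/2},\\
\Sigma_2&=N^{4\varepsilon}\sum_{M<1}(1+MT)^{1/2}\min\big(M^{-1/2}N^{-3/2},(MT)^{1/2}\big)\\
&\lesssim N^{4\varepsilon}\big(T^{1/2}N^{-3/2}\log T+T^{1/4}N^{-3/4}\big)\lesssim N^{4\varepsilon-\gamma/4},\\
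\Sigma_3&=N^{1/2}\sum_{N'\gtrsim N}N'^{\,4\varepsilon-5/2+2\sigma}\lesssim N^{4\varepsilon+2\sigma-2}.
\end{align*}
In $\Sigma_2$ we separated $M\ge1/T$ from $M<1/T$. In $\Sigma_3$ we used $T\lesssim T_{N'}$. All three sums are bounded, which proves (\ref{boot}).

By (\ref{unit}) and Proposition \ref{lin}, $A(t)\lesssim\delta$ for $t\le1$, and $A(t')\lesssim A(t)+\delta$ for $t\le t'\le t+1$. If $\delta$ is small, (\ref{boot}) and induction over unit time steps give $A(t_*)\le2C\delta$.
\end{proof}

\begin{prop}\label{almost}
If $\|m(D)u(0)\|_{L^2}\le\delta$, then $\|m(D)u(t)\|_{L^2}\le2\delta$ on $[0,t_*]$.
\end{prop}

\begin{proof}
By continuity, it suffices to assume the bound $2\delta$ on $[0,t_*]$ and to show that $E(t)=\|m(D)u(t)\|_{L^2}^2$ changes by $O(\delta^3)$. Let $g(\xi)=\xi m(\xi)^2$. For some constant $c$,
\begin{equation}\label{energy}
E(t)-E(0)=c\sum_{N_1,N_2,N_3}\int_0^t\!\int_\Gamma\big(g(\xi_1)+g(\xi_2)+g(\xi_3)\big)\prod_i\hat u_{N_i}(t',\zeta_i)\,dt' .
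\end{equation}
To justify this, keep finitely many dyadic terms of the nonlinearity in Duhamel's formula for $u_N$. The forcing is then in $L^2$, so the usual energy identity holds. The truncated expressions converge to $u_N$ in $Y([0,t])$. The resulting trilinear series, also summed over $N$, converges absolutely by the proof of (\ref{b1}) on unit intervals. We may therefore pass to the limit and symmetrize, using that $u$ is real.

Let $N$ and $M$ be the largest and the smallest of the $N_i$. The symbol in (\ref{energy}) vanishes unless $N\ge\Lambda/2$. Since $g$ is odd and $|g'|\lesssim m^2$, the symbol is $O(Mm(M)^2)$. For given $N$, cut $[0,t]$ into $O(1+T_*/T_N)$ intervals of length at most $T=\min(T_N,T_*)$. On each of them apply (\ref{triY}) and (\ref{longY}). This gives
$$|E(t)-E(0)|\lesssim\delta^3\sum_{N\gtrsim\Lambda}N^{4\varepsilon-\frac52}\Big(\frac N\Lambda\Big)^{2\sigma}\Big(1+\frac{T_*}{T_N}\Big)\sum_{M\le N}M^{1/2}\Big(1+\frac T{T_M}\Big)^{1/2}.$$
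Since $\sum_M(M/T_M)^{1/2}<\infty$, the inner sum is $\lesssim N^{1/2}+T^{1/2}$. Since $N\le T_N$,
$$(1+T_*/T_N)(N^{1/2}+T^{1/2})\lesssim N^{1/2}+T_*^{1/2}+T_*T_N^{-1/2}.$$
As $2\sigma+4\varepsilon<2$, the sum over $N$ converges, and
$$|E(t)-E(0)|\lesssim\delta^3\Lambda^{4\varepsilon}\big(\Lambda^{-2}+T_*^{1/2}\Lambda^{-5/2}+T_*\Lambda^{-4+\gamma/2}\big)\lesssim\delta^3 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Choose $\sigma\in(0,\frac89)$ with $-\sigma\le s$. The existence time in Theorem \ref{local} depends on the datum only through its $H^{-5/4,0}$ norm. So it suffices to bound $\|u(t)\|_{H^{-\sigma,0}}$ on bounded subsets of the interval of existence. By the symmetry $(t,x)\mapsto(-t,-x)$, we need only consider $0\le t\le T$, where $T$ is arbitrary.

Since $\sigma<\frac89$, we can fix $\gamma\in(0,1)$ with
$$\frac{5\sigma}{2-\sigma}<4-\gamma .$$
The rescaled datum satisfies
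$$\|m(D)u^\lambda(0)\|_{L^2}\lesssim\lambda^{\sigma-2}\Lambda^\sigma\|u_0\|_{H^{-\sigma,0}}.$$
Take a dyadic $\lambda\sim C_1\Lambda^{\sigma/(2-\sigma)}$. If $C_1$ is large in terms of $\alpha$, $\delta$ and $\|u_0\|_{H^{-\sigma,0}}$, then $\|m(D)u^\lambda(0)\|_{L^2}\le\delta$ and $\lambda^2\ge|\alpha|$. By the choice of $\gamma$, we can take $\Lambda$ so large that $\lambda^5T\le\Lambda^{4-\gamma}$. Proposition \ref{almost} then gives
$$\|u(t)\|_{H^{-\sigma,0}}\lesssim\lambda^2\|m(D)u^\lambda(\lambda^5t)\|_{L^2}\le2\lambda^2\delta$$
for all $t\le T$ in the interval of existence. Hence the solution is global.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHT} I. Bejenaru, S. Herr, D. Tataru, A convolution estimate for two-dimensional hypersurfaces, Rev. Mat. Iberoam. 26 (2010), 707--728.
\bibitem{BT} I. Bejenaru, T. Tao, Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation, J. Funct. Anal. 233 (2006), 228--259.
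\bibitem{BS} M. Ben-Artzi, J.-C. Saut, Uniform decay estimates for a class of oscillatory integrals and applications, Differential Integral Equations 12 (1999), 137--145.
\bibitem{BCW} J. Bennett, A. Carbery, J. Wright, A non-linear generalisation of the Loomis-Whitney inequality and applications, Math. Res. Lett. 12 (2005), 443--457.
\bibitem{CLM} W. Chen, J. Li, C. Miao, On the low regularity of the fifth order Kadomtsev-Petviashvili I equation, arXiv:0709.0103.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$, J. Amer. Math. Soc. 16 (2003), 705--749.
\bibitem{Dod} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$, J. Amer. Math. Soc. 25 (2012), 429--463.
\bibitem{GHF} B. Guo, Z. Huo, S. Fang, Low regularity for the fifth order Kadomtsev-Petviashvili-I type equation, J. Differential Equations 263 (2017), 5696--5726.
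\bibitem{Had} M. Hadac, Well-posedness for the Kadomtsev-Petviashvili II equation and generalisations, Trans. Amer. Math. Soc. 360 (2008), 6555--6572.
\bibitem{HHK} M. Hadac, S. Herr, H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.
\bibitem{IKT} A. Ionescu, C. Kenig, D. Tataru, Global well-posedness of the KP-I initial-value problem in the energy space, Invent. Math. 173 (2008), 265--304.
\bibitem{ILM} P. Isaza, J. L\'opez, J. Mej\'ia, Cauchy problem for the fifth order Kadomtsev-Petviashvili (KPII) equation, Commun. Pure Appl. Anal. 5 (2006), 887--905.
\bibitem{KSS} S. Kinoshita, A. Sanwal, R. Schippa, Improved well-posedness for quasilinear and sharp local well-posedness for semilinear KP-I equations, arXiv:2408.16348.
\bibitem{KS} H. Koch, S. Steinerberger, Convolution estimates for singular measures and some global nonlinear Brascamp-Lieb inequalities, arXiv:1404.4536.
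\bibitem{LX} J. Li, J. Xiao, Well-posedness of the fifth order Kadomtsev-Petviashvili I equation in anisotropic Sobolev spaces with nonnegative indices, J. Math. Pures Appl. 90 (2008), 338--352.
\bibitem{LYZ} Y. Li, W. Yan, Y. Zhang, Global well-posedness of the Cauchy problem for a fifth-order KP-I equation in anisotropic Sobolev spaces, arXiv:1712.09334.
\bibitem{SS} A. Sanwal, R. Schippa, Low regularity well-posedness for KP-I equations: the dispersion-generalized case, Nonlinearity 36 (2023), 4342--4383.
\bibitem{ST} J.-C. Saut, N. Tzvetkov, The Cauchy problem for the fifth order KP equations, J. Math. Pures Appl. 79 (2000), 307--338.
\bibitem{YLHD} W. Yan, Y. Li, J. Huang, J. Duan, The Cauchy problem for two dimensional generalized Kadomtsev-Petviashvili-I equation in anisotropic Sobolev spaces, arXiv:1709.01983.
\end{thebibliography}
\end{document}
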